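# Ergodic control of multi-class $M/M/N+M$ queues at every load: a diffusion approximation with bounded error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arapostathis, Biswas and Pang proved that, in the Halfin–Whitt regime, the scaled optimal long-run average cost of a multi-class $M/M/N+M$ queue converges to the value of a diffusion control problem. We remove the heavy-traffic assumption and bound the error. We compare the queue with the controlled diffusion that has the same infinitesimal mean and variance and the same allocation constraints.

For linear holding costs, the two unscaled optimal values differ by at most a constant, uniformly in the number of servers and in all arrival rates. For arbitrary Lipschitz costs, convex or not, the error is at most logarithmic. For nondecreasing Lipschitz costs with idling allowed, we prove a polylogarithmic bound with an absolute constant for all values of the rates. The Halfin–Whitt limit follows for every nonnegative continuous cost of polynomial growth.

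*Keywords:* multi-class queues, abandonment, ergodic control, universal diffusion approximation, generator comparison.

## 1. Introduction

When impatient customers of several classes share a pool of servers, the optimal schedule is rarely explicit, and the available approximations depend on the load. In overload, a fluid model leads to the $c\mu/\theta$ rule [6]. When the number of servers $n$ is within $O(\sqrt n)$ of the offered load, which is the Halfin–Whitt regime, one obtains a diffusion control problem. Its discounted version is studied in [7, 14].

The ergodic criterion in the Halfin–Whitt regime was treated by Arapostathis, Biswas and Pang [1]. Their Theorems 2.1 and 2.2 give convergence of the scaled optimal values for convex costs comparable to a power of the queue length. For linear costs, this locates the unscaled value up to $o(\sqrt n)$, provided the load is critical and every class carries a positive fraction of it. The result has been extended to other networks and to modulated rates [2, 4, 8], again at critical load.

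Here we show that one diffusion control problem gives the optimal linear cost up to $O(1)$, with no condition on $n$, on the load, or on the relative sizes of the classes.

### 1.1. Contributions and comparisons

Approximations valid across regimes are known for one-dimensional models. Gurvich, Huang and Mandelbaum [13] and Braverman, Dai and Feng [9] treat the uncontrolled Erlang-A queue. Huang and Gurvich [15] treat the single-server queue and its control.

For multi-class scheduling, the closest quantitative result is due to Ata and Gurvich [5]. They construct policies with a polylogarithmic optimality gap for discounted linear costs, in the Halfin–Whitt regime and without abandonment. We take from them the use of a control-dependent variance. Braverman, Gurvich and Huang [10] develop this second-order approximation for general discounted problems. Both papers rely on pointwise estimates for the Hamilton–Jacobi–Bellman (HJB) equation.

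Such estimates are hard to make uniform here, since the classes may have very different variances and the drift may be as large as the variance. We use only a Lipschitz subsolution of the HJB equation, and estimate its third derivatives in mean, under an optimal stationary law of the system with which it is being compared. This gives:

- a bounded error for linear costs (Theorem 2.1);
- a logarithmic error for all Lipschitz costs (Theorem 2.2);
- a bound with an absolute constant for arbitrary rates (Theorem 2.3);
- the limit theorem of [1] without convexity, coercivity or local Lipschitz continuity (Corollary 2.1).

Several ingredients are borrowed. The classes are replaced one at a time, as in Lindeberg's proof of the central limit theorem. The subsolution comes from a version of Krylov's shaking of the coefficients [16], with a Lyapunov function related to those in [3, 12]. The energy estimates are in the spirit of Evans's adjoint method [11]. Lemma 5.1 combines Tanaka's formula with a smooth version of the Budan–Fourier count of sign changes.

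### 1.2. Organization

Section 2 contains the model and the results. Section 3 introduces systems intermediate between the queue and the diffusion, and constructs subsolutions for them. Section 4 develops the comparison technique, and Section 5 proves the theorems.

### 1.3. Notation

We write $|x|$ for the $\ell^1$ norm, $e_j$ for the coordinate vectors, $e=\sum_je_j$, and $x_S=\sum_{j\in S}x_j$. The operations $x^\pm$ and $x\wedge y$ act coordinatewise. We abbreviate $\int f\,d\pi$ by $\pi(f)$ and $\pi(|f|)$ by $\pi|f|$.

A function is *regular* if it is smooth and each derivative of positive order is bounded. Its *spectrum* is the support of its distributional Fourier transform. We fix two even Schwartz functions on $\mathbb R$:

- a probability density $\varphi$ with spectrum in $[-\frac12,\frac12]$;
- a function $\chi$ with spectrum in $[-1,1]$ and $\hat\chi=1$ on a neighborhood of $[-\frac12,\frac12]$.

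Taking their transforms in the Gevrey class of order $3/2$, we may assume that $\varphi,\chi,\chi'$ are $O(\exp(-|t|^{3/5}))$. Put $\varphi_w=w^{-1}\varphi(\cdot/w)$, and define $\chi_w$ likewise.

## 2. The controlled system and its diffusion approximation

### 2.1. The multi-class many-server model

There are $n$ servers and $d$ classes. Class $j$ has Poisson arrivals of rate $\lambda_j>0$, exponential services of rate $\mu_j>0$, and exponential patience of rate $\gamma_j>0$ while waiting. All of these are independent. Let $\kappa$ be the ratio of the largest to the smallest of the $2d$ numbers $\mu_j,\gamma_j$.

An *allocation* $u=(z,q)$ lists the numbers in service and in queue. The sets of all allocations and of work-conserving allocations are
$$
\mathbb U^\circ=\{(z,q)\in\mathbb R_+^d\times\mathbb R^d_+:e\cdot z\le n\},\qquad
\mathbb U=\{u\in\mathbb U^\circ:q=0\text{ if }e\cdot z<n\}.
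$$
With $u$ we associate
$$
\xi=z+q,\qquad \delta_j=\delta_j(u)=\mu_jz_j+\gamma_jq_j,\qquad a_j=\lambda_j+\delta_j .
$$
We call $u$ *feasible at* $x\in\mathbb R^d$ if $\xi=x^+$.

A policy chooses, without anticipation, an integer allocation feasible at the current headcount $X_t\in\mathbb Z^d_+$. Preemption and randomization are allowed. Coordinate $j$ increases by one at rate $\lambda_j$ and decreases by one at rate $\delta_j$. For a continuous $r:\mathbb R_+^d\to\mathbb R_+$ of polynomial growth, the cost is
$$
\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^Tr(q_t)\,dt. \tag{2.1}
$$
Let $V$ be its infimum over $\mathbb U$-valued policies, as in [1], and $V^\circ$ its infimum over $\mathbb U^\circ$-valued policies.

### 2.2. The diffusion control problem

Consider the equation on $\mathbb R^d$
$$
dX_j=(\lambda_j-\delta_j(u_t))\,dt+\sqrt{\lambda_j+\delta_j(u_t)}\,dW_j,\qquad u_t\text{ feasible at }X_t, \tag{2.2}
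$$
where $W$ is a standard Brownian motion. Let $\varrho$ be the infimum of (2.1) over weak solutions with $\mathbb U$-valued, possibly relaxed, controls and any initial law. Define $\varrho^\circ$ in the same way with $\mathbb U^\circ$. Unlike the limit problem of [1], this problem keeps the constraint $q\le x^+$ and the exact variance.

**Theorem 2.1.** *There is a constant $C=C(d,\kappa)$ such that, for every $n\ge1$, every $\lambda\in(0,\infty)^d$ and every cost $r(q)=c\cdot q$ with $c\in\mathbb R^d_+$,*
$$
|V-\varrho|\le C\max_jc_j .
$$

Abandonment penalties are included, since class $j$ abandons at rate $\gamma_jq_j$.

**Theorem 2.2.** *There is a constant $C=C(d,\kappa)$ such that, for all $n$ and $\lambda$ and every Lipschitz $r\ge0$,*
$$
|V-\varrho|\le C\operatorname{Lip}(r)\log(2+|\lambda|/\mu_1).
$$

The next bound does not involve $\kappa$. It therefore also applies to families in which service and patience times are of different orders.

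**Theorem 2.3.** *Suppose that $0\le r(q+te_j)-r(q)\le c_jt$ for all $q$, $j$ and $t\ge0$. Then, with an absolute constant $C$,*
$$
|V^\circ-\varrho^\circ|\le C\sum_{j=1}^dc_j\big(d+\log^3(2+\lambda_j/\gamma_j)\big).
$$
*If $r$ is linear, then $V^\circ=V$.*

To recover the setting of [1], let the rates depend on $n$, with
$$
\lambda^n=n\lambda+\sqrt n\,\hat\lambda+o(\sqrt n),\qquad \mu^n=\mu+\frac{\hat\mu+o(1)}{\sqrt n},\qquad\gamma^n\to\gamma. \tag{2.3}
$$
Assume that $\lambda,\mu,\gamma$ are positive and that the numbers $\rho_j=\lambda_j/\mu_j$ sum to one. Let $\hat V^n$ be the work-conserving optimal value for the cost $r(q/\sqrt n)$. The limit diffusion has variances $2\lambda_j$ and drift
$$
\hat\lambda_j-\rho_j\hat\mu_j-\mu_jy_j+(\mu_j-\gamma_j)\hat q_j,\qquad \hat q\ge0,\quad e\cdot\hat q=(e\cdot y)^+. \tag{2.4}
$$
Let $\varrho_*$ be the minimum of the mean of $r(\hat q)$ over its ergodic occupation measures. This is the value used in [1], by Theorem 3.1(b) there.

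**Corollary 2.1.** *Under (2.3), $\hat V^n\to\varrho_*$ for every continuous $r\ge0$ of polynomial growth.*

Below, $C$ depends only on $d$ and $\kappa$, and time is measured so that all $\mu_j,\gamma_j$ lie in $[1,\kappa]$. The exceptions are Lemma 3.3 and Sections 4 and 5.3, where $C$ is absolute and this normalization is not used.

## 3. Ergodic control of mixed systems

### 3.1. Occupation measures

For a fixed allocation $u$, define
$$
\begin{aligned}
\mathcal J^u_jf(x)&=\lambda_j[f(x+e_j)-f(x)]+\delta_j[f(x-e_j)-f(x)],\\
\mathcal D_j^uf(x)&=(\lambda_j-\delta_j)\partial_jf(x)+\tfrac12a_j\partial_j^2f(x),\\
L_k^u&=\sum_{j\le k}\mathcal D^u_j+\sum_{j>k}\mathcal J_j^u,\qquad 0\le k\le d.
\end{aligned}
$$
These operators have constant coefficients, so they commute with translations and convolutions. In an expression such as $L_k^uf(x+y)$, the allocation $u$ does not change with $y$.

Let $\mathscr G_k$ consist of the probability measures $\pi$ on pairs $(x,u)$, with $x\in\mathbb R^k\times\mathbb Z_+^{d-k}$ and $u\in\mathbb U$ feasible at $x$, such that
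$$
\pi\big(L_k^uf(x)\big)=0\qquad\text{for all }f\in C_c^\infty(\mathbb R^d). \tag{3.1}
$$
Put $\varrho_k=\inf_{\pi\in\mathscr G_k}\pi(r(q))$. Define $\mathscr G_k^\circ$ and $\varrho^\circ_k$ likewise with $\mathbb U^\circ$.

**Lemma 3.1.** *The following hold for either set of allocations.*

(a) *The set $\mathscr G_k$ is nonempty and compact, and $\varrho_k$ is attained. For $\pi\in\mathscr G_k$, (3.1) extends to $C^2$ functions whose derivatives grow polynomially. Moreover, $\pi(a_j)=2\lambda_j$ and $\pi(x_j^-)\le1$.*

(b) *We have $\varrho_d=\varrho$. If $r$ is $c_j$-Lipschitz in $q_j$ for each $j$, then $\varrho_0\le V\le\varrho_0+\sum_jc_j$.*

*Proof.* For feasible $u$, the rate $\delta_j$ lies between $(\mu_j\wedge\gamma_j)x_j^+$ and $(\mu_j\vee\gamma_j)x_j^+$. Hence $\Phi=\sum_j\cosh x_j$ satisfies $L_k^u\Phi\le b_1-b_2\Phi$, with positive constants depending on the model. Testing (3.1) on concave truncations of $\Phi$ gives $\pi(\Phi)\le b_1/b_2$.

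The same inequality makes the time-averaged and the normalized discounted occupation measures of controlled processes tight. By Itô's formula, their limit points, as the horizon grows or the discount vanishes, belong to $\mathscr G_k$. This gives the first assertions of (a).

The test function $x_j$ gives $\pi(\delta_j)=\lambda_j$. For $j\le k$, the function $(x_j^-)^3$ gives $\pi((x_j^-)^2)=\pi(x_j^-)$, so $\pi(x_j^-)\le1$.

The statement about limit points also shows that $\varrho\ge\varrho_d$. Conversely, a measure satisfying (3.1) is the marginal law of a stationary solution of the martingale problem under the relaxed Markov control $\pi(du\mid x)$ [17]. Thus $\varrho=\varrho_d$.

The queue is irreducible under every stationary policy, so $V$ is likewise the minimum over those $\pi\in\mathscr G_0$ that use integer allocations. A subsequential limit of deterministic discount-optimal policies attains it, so randomization does not affect $V$. Finally, at an integer state, each feasible $u$ is the mean of feasible integer allocations obtained by rounding each $q_j$ up or down. Since $L_0^u$ is affine in $u$, this rounding preserves (3.1). It costs at most $\sum_jc_j$. ∎

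### 3.2. Subsolutions of the HJB equation

**Lemma 3.2.** *Let $\operatorname{Lip}(r)\le1$ and $w\ge1$. For each $k$ there is a regular $h$, with spectrum in $[-\frac1{2w},\frac1{2w}]^d$ and derivatives of orders $1$ to $4$ bounded by $C$, such that*
$$
L_k^uh(x)+r(q)\ge\varrho_k-C(w+|x-\xi|)\qquad\text{for all }x\in\mathbb R^d,\ u\in\mathbb U. \tag{3.2}
$$

*Proof. Step 1: a tracking rule.* Given $u\in\mathbb U$ and $x$, define $T(x,u)\in\mathbb U$, feasible at $x$, as follows. First serve $z\wedge x^+$. Then give any free capacity to the remaining customers, in the order of their class indices. This map is $C$-Lipschitz in $x$, and $T(\xi,u)=u$.

Fix $y\in\mathbb R^d$ with no zero coordinate, and put
$$
u'=T(\xi+y,u),\qquad \bar y=(\xi+y)^+-\xi,\qquad F(y)=\delta(u)-\delta(u').
$$
We claim that $N(y)=\sum_j\big(y_j^++\kappa(\kappa+1)y_j^-/\mu_j\big)$ satisfies
$$
\nabla N(y)\cdot F(y)\le-|\bar y|. \tag{3.3}
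$$
Write $\Delta z=z'-z$ and $\Delta q=q'-q=\bar y-\Delta z$. By construction, $\Delta z_j\ge-\bar y_j^-$. Thus $\Delta z_j\ge0$ when $y_j>0$, and $\Delta q_j\le0$ when $y_j<0$.

If $q=0$, then $\Delta q\ge0$. Hence $F_j\le-\bar y_j$ for $y_j>0$ and $F_j=\mu_j\bar y_j^-$ for $y_j<0$, which gives (3.3).

If $q\ne0$, then $e\cdot\Delta z\le0$. Hence $\sum_{y_j<0}\Delta z_j\le0$ and $\sum_{y_j>0}\Delta z_j\le|\bar y^-|$. Consequently,
$$
-\sum_{y_j<0}\frac{F_j}{\mu_j}\le\sum_{y_j<0}\Big(\Delta z_j+\frac{\Delta q_j}{\kappa}\Big)\le-\frac{|\bar y^-|}\kappa,\qquad
\sum_{y_j>0}F_j\le-|\bar y^+|+\kappa|\bar y^-|,
$$
and (3.3) follows again.

*Step 2: a penalized problem.* Take bounded predictable controls $u_t\in\mathbb U$ and $\beta_t\in\mathbb R^d$, with no feasibility requirement. Let $Y$ have generator $L_k^{u_t}+\beta_t\cdot\nabla$. We construct it from Brownian motions, arrival processes, and Poisson random measures thinned at the levels $\delta_j$. For a constant $K$ and $\alpha>0$, set
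$$
h_\alpha(x)=\inf_{u,\beta}\mathbb E_x\int_0^\infty e^{-\alpha t}\big(r(q_t)+K|Y_t-\xi_t|+K|\beta_t|\big)\,dt .
$$
Start $Y$ at zero. Let $X$ be the $k$th mixed system, started at zero, driven by the same noise and using the allocation $u'_t=T(X_{t-},u_t)$. Its equation has Lipschitz coefficients and jump rates, so it has a strong solution.

Let $\tilde N$ be a mollification of $N$ at radius $b$, and put $\Delta=F(X-\xi)$. Since $F$ is $C$-Lipschitz, (3.3) gives
$$
\nabla\tilde N(X-Y)\cdot\Delta\le-|X^+-\xi|+C(b+|Y-\xi|).
$$
The process $X-Y$ has drift $\Delta-\beta$. Its $j$th coordinate either has variance rate at most $|\Delta_j|$ or makes unit jumps at rate $|\Delta_j|$. Also $|\Delta|\le C|X^+-\xi|$, and the second derivatives of $\tilde N$ are at most $C/b$. For a sufficiently large $b=b(d,\kappa)$, the drift of $\tilde N(X-Y)$ is therefore at most
$$
-\tfrac12|X^+-\xi|+C(1+|Y-\xi|+|\beta|).
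$$
We have $r(q')\le r(q)+C|X^+-\xi|$. By Itô's formula, for large $K=K(d,\kappa)$ the discounted cost of $X$ exceeds the penalized cost of $Y$ by at most $C(1+\alpha^{-1})$. Taking limit points of the discounted occupation measures of $X$ yields
$$
\liminf_{\alpha\downarrow0}\alpha h_\alpha(0)\ge\varrho_k-C. \tag{3.4}
$$

*Step 3: vanishing discount.* The penalized cost of each fixed control is $(K/\alpha)$-Lipschitz in the starting point. We may therefore use a constant control $(u,\beta)$ until time $t$ and continue nearly optimally, choosing the continuation from a fine net of starting points. Mollifying the resulting dynamic programming inequality and letting $t\downarrow0$ gives, in distributions,
$$
L_k^uh_\alpha+\beta\cdot\nabla h_\alpha+r(q)+K|x-\xi|+K|\beta|\ge\alpha h_\alpha .
$$
Since $\beta$ is arbitrary, $h_\alpha$ is $K$-Lipschitz. Take a locally uniform limit of $h_\alpha-h_\alpha(0)$ along a sequence $\alpha\downarrow0$, and use (3.4). Convolving the limit with $\varphi_w$ in each coordinate gives $h$. ∎

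With idling allowed, the constants can be made absolute, but only shifts to one side are cheap.

**Lemma 3.3.** *Under the hypothesis of Theorem 2.3, for each $k$ there is a regular $h$ with $|\partial_jh|\le Cc_j/\gamma_j$ and the following property. If $u\in\mathbb U^\circ$ is feasible at $x$, then for all $i$ and $t\in\mathbb R$,*
$$
L_k^uh(x+te_i)+r(q)\ge\varrho_k^\circ-C\sum_jc_j(1+x_j^-)-Cc_i\Big(|t|+\frac{\delta_i}{\gamma_i}\mathbb 1_{\{t<0\}}\Big).
$$

*Proof.* Repeat Steps 2 and 3 with the tracking rule $z'=z\wedge X^+$ and the penalty
$$
K\sum_jc_j\Big(|Y_j-\xi_j|+\frac{|\beta_j|}{\gamma_j}+\frac{\mu_jz_j}{\gamma_j}\min\{1,(\xi_j+3-Y_j)^+\}\Big).
$$
This penalty is Lipschitz in $Y$ uniformly in the control, because $z_j\le n$.

Fix a coordinate and drop its index. If $X\ge\xi$, then $\delta'-\delta=\gamma(X-\xi)$. Otherwise, $0\le\delta-\delta'\le\mu z+\gamma(\xi-X)$. Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,-1]$ and $\phi'=1$ on $[1,\infty)$. Considering separately $X-Y\ge2$, $|X-Y|<2$ and $X-Y\le-2$, we bound the drift of $\phi(X-Y)$ by
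$$
-\gamma(X-\xi)^++C\gamma(1+|Y-\xi|)+C\mu z\mathbb 1_{\{Y<\xi+2\}}+|\beta|.
$$
Since $r(q')\le r(q)+\sum_jc_j(X_j-\xi_j)^+$, an absolute $K$ gives (3.4) with right-hand side $\varrho_k^\circ-C\sum_jc_j$.

Mollify the limit function with a kernel supported in $[-1,1]^d$, and replace its argument $x$ by $x+4e$. At $x+te_i$, the last penalty term then vanishes unless $j=i$ and $t<0$. Here we use that $z_j=0$ when $x_j<0$. ∎

## 4. Comparison of generators by frequency decomposition

Fix $i$, and let $A,B$ be the operators $L_{i-1},L_i$ in either order. Let $\pi$ be an occupation measure for $B$. Write $\partial=\partial_i$ and $a=a_i$. Unless stated otherwise, spectra and convolutions now refer to the variable $x_i$. We often omit the superscript $u$. Taylor's formula gives
$$
|(A-B)g(x)|\le a\int_{-1}^1|\partial^3g(x+se_i)|\,ds. \tag{4.1}
$$

Put $\nabla_j^\pm g=g(\cdot\pm e_j)-g$ if $j$ is a jump coordinate of $B$, and $\nabla^\pm_jg=\pm\partial_jg$ otherwise. Then $B(fg)=fBg+gBf+\mathcal Q(f,g)$, where
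$$
\mathcal Q=\sum_j\mathcal Q_j,\qquad \mathcal Q_j(f,g)=\lambda_j\nabla_j^+f\,\nabla_j^+g+\delta_j\nabla_j^-f\,\nabla_j^-g .
$$
We abbreviate $\mathcal Q(g)=\mathcal Q(g,g)$ and $Dg=\lambda_i|\nabla_i^+g|+\delta_i|\nabla_i^-g|$.

We record three facts about a bounded regular function $g$. They also apply to its translates. First, (3.1) applied to $g^2$ gives
$$
\pi(\mathcal Q_i(g))\le\pi(\mathcal Q(g))=-2\pi(gBg). \tag{4.2}
$$

Second, let $\Phi''$ be positive, continuous, even, and nonincreasing on $\mathbb R_+$. Put $g^*(x)=\max_{s\in\{0,\pm1\}}|g(x+se_i)|$. Then $B\Phi(g)\ge\Phi'(g)Bg+\frac12\Phi''(g^*)\mathcal Q_i(g)$. Since $(Dg)^2\le a\mathcal Q_i(g)$, the Cauchy–Schwarz inequality gives
$$
\pi(Dg)^2\le2\sup|\Phi'(g)|\;\pi|Bg|\;\pi\big(a/\Phi''(g^*)\big). \tag{4.3}
$$

Third, if $g$ has spectrum in $[-1,1]$, then $\partial g$ is the convolution of either $\nabla_i^\pm g$ with a fixed Schwartz kernel. Hence, for a fixed rapidly decreasing $K\ge0$,
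$$
a\sup_{|s|\le1}|\partial g(x+se_i)|\le K*Dg(x),\qquad a|\partial g(x)|^2\le K*\mathcal Q_i(g)(x). \tag{4.4}
$$

The next lemma shows that $B$ can be inverted in $L^1(\pi)$ on each frequency band, however large or irregular the drift is. For $G:\mathbb R\to\mathbb R$, define the Hilbert norm
$$
\|G\|_w^2=\frac1w\int G(t)^2\Big(1+\frac{|t|}{Mw}\Big)^{-12}dt .
$$

**Lemma 4.1.** *There is an absolute $M\ge1$ with the following property. If $w\ge1$ and $g$ is bounded and regular with spectrum in $\{\omega:\frac14\le w|\omega|\le1\}$, then*
$$
\pi\Big(a\sup_{|t|\le1}|g(x+te_i)|\Big)\le Cw^2\,\pi\big(\|B^ug(x+\cdot\,e_i)\|_w\big).
$$

*Proof.* Let $G_x(t)=g(x+te_i)$. On the band, the symbols of $\nabla_i^\pm$ are nonzero and of order $1/w$. Thus $G=K^\pm*\nabla_i^\pm G$ with $|K^\pm(t)|\le C(1+|t|/w)^{-8}$. Translation by $s$ has operator norm at most $(1+|s|/(Mw))^6$. Therefore
$$
\|G\|_w\le Cw\|\nabla_i^\pm G\|_w,
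$$
with $C$ independent of $M$.

Put $\Psi(x)=(\varepsilon^2+\|G_x\|_w^2)^{1/2}$. The bound on translations also gives $|\nabla_i^\pm\Psi|\le C\|G\|_w/(Mw)$. For every $j$, the triangle inequality gives $|\nabla_j^\pm\Psi|\le\|\nabla_j^\pm G\|_w$. Computing $B(\Psi^2)$ in two ways, we find
$$
\Psi B\Psi=\langle G,BG\rangle_w+\frac12\sum_j\Big[\lambda_j\big(\|\nabla^+_jG\|_w^2-|\nabla_j^+\Psi|^2\big)+\delta_j\big(\|\nabla^-_jG\|_w^2-|\nabla_j^-\Psi|^2\big)\Big].
$$
Every summand is nonnegative. For large $M$, the $i$th is at least $a\|G\|_w^2/(Cw^2)$. Divide by $\Psi$, use $\pi(B\Psi)=0$, and let $\varepsilon\downarrow0$. This gives
$$
\pi(a\|G\|_w)\le Cw^2\pi(\|BG\|_w).
$$
Finally, $G=\chi_{w/2}*G$ implies $\sup_{|t|\le1}|G(t)|\le C\|G\|_w$. ∎

**Proposition 4.1.** *There is an absolute $w_0\ge1$ for which the following holds. Let $h$ be regular with spectrum in $[-\frac1{2w_0},\frac1{2w_0}]$. Suppose that, $\pi$-almost surely,*
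$$
A^uh(x+te_i)\ge m+\ell t-R(t)\qquad\text{for all }t\in\mathbb R,
$$
*where $m,\ell,R(t)\in L^1(\pi)$, $R\ge0$ and $\pi(m)\ge0$. Let $v\in\{2w_0,4w_0,8w_0,\dots\}$, and put*
$$
\begin{aligned}
f(t)&=\pi|Bh(x+te_i)-m-\ell t|,\\
\eta(t)&=\pi|(A-B)h(x+te_i)|,\\
\tau(t)&=\pi|(A-B)(\chi_v*h)(x+te_i)|.
\end{aligned}
$$
*Then $\pi(m)\le f(0)$. Moreover, for either of the weights $\mathcal W(t)=w_0(1+\log v)+|t|$ and $\mathcal W(t)=(1+|t|/v)^4$,*
$$
\sup_t\frac{f(t)+\eta(t)}{\mathcal W(t)}\le C\sup_t\frac{\pi(R(t))+\tau(t)}{\mathcal W(t)} .
$$

*Proof.* Let $F(t)=Bh(x+te_i)-m-\ell t$, and write $[f]=\sup f/\mathcal W$. Both $[f]$ and $[\eta]$ are finite. By (3.1), $\pi(F(t))=-\pi(m)-\pi(\ell)t$, which proves the first claim.

We have $\pi(F(t)+F(-t))\le0$ and $\pi(F(t)^-)\le\pi(R(t))+\eta(t)$. Since $|F|=F+2F^-$, it follows that
$$
[f]\le4[\pi(R)]+4[\eta]. \tag{4.5}
$$

Put $\psi_w=\chi_w-\chi_{2w}$. Then $h=\chi_v*h+\sum_w\psi_w*h$, where $w$ runs over $w_0,2w_0,\dots,v/2$. Apply Lemma 4.1 to $g=\psi_w'''*h(\cdot+se_i)$. The kernel $\psi_w'''$ annihilates affine functions, so $Bg(x+te_i)=(\psi_w'''*F)(s+t)$. Minkowski's inequality gives
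$$
\|Bg(x+\cdot\,e_i)\|_w\le Cw^{-4}\int|F(s+t)|(1+|t|/w)^{-6}dt .
$$
Considering $|t|\le v$ and $|t|>v$ separately, we also have
$$
\sum_ww^{-2}(1+|t|/w)^{-6}\le C\nu(t),\qquad \nu(t):=(w_0+|t|)^{-2}(1+|t|/v)^{-4}.
$$
Together with (4.1), these estimates yield $\eta\le C_0\,\nu*f+\tau$, where $C_0\ge1$ is absolute and does not depend on $w_0$.

Now $\int\nu(t)(1+|t|/v)^4dt=2/w_0$ and $\int|t|\nu(t)\,dt\le2(1+\log v)$. Hence $\nu*\mathcal W\le4\mathcal W/w_0$ for both weights. With $w_0=32C_0$ we get $[\eta]\le[f]/8+[\tau]$. Combining this with (4.5) completes the proof. ∎

## 5. Uniform error bounds

Let $A,B$ be as in Section 4, with optimal values $\varrho_A,\varrho_B$. Let $\pi$ be optimal for $B$. By Lemma 3.1(b), it suffices to bound $\varrho_A-\varrho_B$ from above, for each $i$ and both orders of the operators. In Sections 5.1 and 5.2 we normalize $\operatorname{Lip}(r)\le1$, and $h$ is the subsolution for $A$ given by Lemma 3.2 with $w=w_0$.

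### 5.1. Lipschitz costs

*Proof of Theorem 2.2.* By (3.2), the inequality required in Proposition 4.1 holds with
$$
m=\varrho_A-r(q)-C(1+|x^-|),\qquad\ell=0,\qquad R(t)=C|t|.
$$
Take the smallest permitted $v\ge\sqrt{\lambda_i}$. Since $|\partial^3(\chi_v*h)|\le Cv^{-2}$ and $\pi(a)=2\lambda_i$, we have $\tau\le C$. Either $\pi(m)<0$, or the proposition with the first weight gives $\pi(m)\le C(1+\log v)$. In both cases,
$$
\varrho_A-\varrho_B\le C\log(2+\lambda_i). \tag{5.1}
$$
Summing over $i$ proves the theorem. ∎

### 5.2. Linear costs

For an index vector $I\in\mathbb R^d$, let $H(x,I)$ be the minimum of $q\cdot I$ over $u\in\mathbb U$ feasible at $x$. For a nonempty proper subset $S$ of the classes, put
$$
\omega_S(I)=\Big(\min_{j\in S}I_j-\max_{j\notin S}I_j\Big)^+ .
$$
For the full set $S$, put $\omega_S(I)=\min_jI_j$. Then $q\cdot I=\sum_S\omega_S(I)q_S$.

For feasible $u$, the number $\Gamma_S=q_S-((x^+)_S-n)^+$ is nonnegative, and it is zero for the full set. Serving the classes in decreasing order of $I_j$ makes every product $\omega_S\Gamma_S$ vanish. Hence
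$$
H(x,I)=\sum_S\omega_S(I)\big((x^+)_S-n\big)^+,\qquad
\Gamma(I):=q\cdot I-H(x,I)=\sum_S\omega_S(I)\Gamma_S\ge0. \tag{5.2}
$$

To remove the logarithm from (5.1), we show that $\pi$ puts little weight near the kinks of $H$. Let $\sigma=\sqrt{\lambda_i}$. By (5.1), we may assume that $\sigma$ exceeds any given constant depending on $d$ and $\kappa$.

**Lemma 5.1.** *Let $I:\mathbb R^d\to\mathbb R^d$ be regular with $|I|\le C$. Suppose that $\pi|BI|+\pi(\Gamma(I(x)))\le\Lambda$, where $\Lambda\ge1$. Then, for $S\ni i$ and $t\ge1$,*
$$
\pi\big(|\omega_S(I(x))|\,\mathbb 1_{\{|x_S-n|\le t\}}\big)\le C\Lambda t/\sigma .
$$

*Proof.* Let $s=\sqrt{\lambda_S}\ge\sigma$, and let $N$ be the number of elements of $S$. We may assume $t\le s$. Define
$$
y_0=\frac{x_S-n}{s},\qquad y_l=\frac1s\sum_{j\in S}(-\mu_j)^{l-1}(\lambda_j-\mu_jx_j)\quad(l\ge1).
$$
The polynomial $\prod_{j\in S}(X+\mu_j)$ gives a linear recursion for $y_1,y_2,\dots$, so $|y_{N+1}|\le C\sum_{l=1}^N|y_l|$.

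Write $\dot g=(\lambda-\delta)\cdot\nabla g$ and $\zeta=1+(\Gamma_S+|x^-|)/s$. We have
$$
\lambda_j-\delta_j=\lambda_j-\mu_jx_j-\mu_jx_j^-+(\mu_j-\gamma_j)q_j,\qquad q_S\le s(|y_0|+\zeta).
$$
It follows that $|\dot y_l-y_{l+1}|\le C(|y_0|+\zeta)$ for $0\le l\le N$. For these $l$, set
$$
W_0=1,\qquad W_{l+1}=\sqrt{W_l^2+y_l^2},\qquad\theta_l=\frac{y_l}{W_{l+1}},\qquad P_l=\frac{W_l^2\,y_{l+1}}{W_{l+1}^3}.
$$
The function $\theta_l$ depends on $y_0,\dots,y_l$, and its partial derivatives are at most $1/W_{l+1}$ in absolute value. The derivative in $y_l$ equals $W_l^2/W_{l+1}^3$. Hence $|\dot\theta_l-P_l|\le C\zeta$. Also $|P_N|\le C$.

For $l<N$, the inequality $\theta_{l+1}y_{l+1}\ge|y_{l+1}|-W_{l+1}$ gives $\theta_{l+1}P_l\ge|P_l|-1$. Therefore $\Theta=\sum_{l<N}\theta_l\theta_{l+1}$ satisfies
$$
\dot\Theta\ge\sum_{l<N}\big(|P_l|-|P_{l+1}|\big)-C\zeta\ge\frac{|y_1|}{(1+y_0^2)^{3/2}}-C\zeta. \tag{5.3}
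$$
The function $\Theta$ and its first two derivatives in the variables $y_l$ are bounded by $C$.

Choose a smooth $\phi$, supported in $[-3,3]$, with $|\phi|+|\phi'|\le C$ and $\phi''\ge(s/t)\mathbb 1_{[-2t/s,\,2t/s]}-C$. Put $\Psi=\phi(y_0)+C'\Theta$. For a large constant $C'$, (5.3) absorbs the term $\phi'(y_0)y_1$, so $\dot\Psi\ge-C\zeta$. Jumps have size $1\le t$, and $a_S\ge s^2$. Taylor's formula therefore gives
$$
B\Psi\ge\frac s{2t}\mathbb 1_{\{|x_S-n|\le t\}}-C\Big(\zeta+\frac{a_S}{s^2}\Big),\qquad|\Psi|\le C,\qquad\mathcal Q(\Psi)\le C\frac{a_S}{s^2}. \tag{5.4}
$$
Recall that $\pi(a_S)=2s^2$. If $S$ is the full set, then $\Gamma_S=0$, and integrating (5.4) proves the lemma.

Otherwise, $\omega_S=G^+-G$ with $G(I)=\max_{j\notin S}I_j-\min_{j\in S}I_j$. Both $G$ and $G^+$ are convex and Lipschitz. If $\tilde G$ is a mollification of either, then $B\tilde G(I)\ge-C|BI|$. Since the left side has mean zero, $\pi|B\tilde G(I)|\le C\Lambda$.

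Let $\omega\ge0$ be a mollification of $\omega_S$, composed with $I$. We have shown that $\pi|B\omega|\le C\Lambda$, and (4.2) gives $\pi(\mathcal Q(\omega))\le C\Lambda$. From $\pi(B(\omega\Psi))=0$ and the Cauchy–Schwarz inequality,
$$
\pi(\omega B\Psi)=-\pi(\Psi B\omega)-\pi(\mathcal Q(\omega,\Psi))\le C\Lambda .
$$
Remove the mollification, insert (5.4), and use $\pi(\omega_S(I)\Gamma_S)\le\Lambda$. ∎

*Proof of Theorem 2.1.* Let $m=\varrho_A-c\cdot q$. We may assume that $\pi(m)=\varrho_A-\varrho_B\ge0$.

*Step 1: linearization.* The expression $A^uh$ depends on $u$ only through the term $-\delta(u)\cdot p$, where
$$
p_j=h-h(\cdot-e_j)\quad\text{or}\quad p_j=\partial_jh-\tfrac12\partial_j^2h,
$$
according as $j$ is a jump or a diffusion coordinate of $A$. Put $I_j=c_j+(\mu_j-\gamma_j)p_j$. Both $p$ and $I$ are bounded by $C$.

For $y\in\mathbb R^d$ with $y_i=0$ and $t\in\mathbb R$, write $x'=x+te_i$ and $X=x'+y$. Apply (3.2) at $X$, with an allocation that attains $H(x',I(X))$. For $u$ feasible at $x$, this gives
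$$
\begin{aligned}
A^uh(X)\ge{}&m-C(1+|y|+|x'^-|)+\Gamma(I(X))\\
&+\mu_i(x_i'^+-x_i^+)p_i(X)+H(x,I(X))-H(x',I(X)).
\end{aligned}
$$
Use (5.2), and replace $x^+,x'^+$ by $x,x'$ in the second line, at a cost $C(|x^-|+|x'^-|)$. We obtain
$$
A^uh(X)\ge m+\ell(y)t+\Gamma(I(X))-R(y,t), \tag{5.5}
$$
where
$$
\begin{aligned}
\ell(y)&=\mu_ip_i(x+y)-\sum_{S\ni i}\omega_S(I(x+y))\mathbb 1_{\{x_S>n\}},\\
R(y,t)&=C\Big(1+|y|+|x^-|+(|t|-x_i)^++|t|\,|p(X)-p(x+y)|\\
&\qquad\quad+|t|\sum_{S\ni i}|\omega_S(I(x+y))|\mathbb 1_{\{|x_S-n|\le|t|\}}\Big).
\end{aligned}
$$
Note that $|\ell|\le C$.

Let $v\le\sqrt\sigma$ be a value permitted in Proposition 4.1, to be chosen later. Define
$$
F(y,t)=B^uh(X)-m-\ell(y)t,\qquad\mathcal W(y,t)=(1+|y|)^2(1+|t|/v)^4,
$$
$$
\Lambda=1+\sup_{y,t}\frac{\pi|F(y,t)|+\pi|(A-B)h(X)|}{\mathcal W(y,t)}<\infty .
$$
Since $\pi(m)\le\Lambda$, it suffices to prove $\Lambda\le C$.

*Step 2: continuity of the indices.* Let $\Xi=\sup_{j,y,t}\pi(\mathcal Q_i(p_j)(X))/\mathcal W$, which is finite. By (4.4) and $a\ge\sigma^2$,
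$$
\pi|p(X)-p(x+y)|\le C|t|\sqrt{\Xi\mathcal W}/\sigma. \tag{5.6}
$$
The spectrum of $h$ is bounded in all $d$ variables. Thus $p_j=K_j*h$ for a fixed Schwartz kernel $K_j$ on $\mathbb R^d$ with integral zero. It follows that
$$
Bp_j(X)=(K_j*F)(y,t)+b_0(y)+b_1(y)t,
$$
where $b_0$ and $b_1$ are random, bounded by $C$, and independent of $t$. The first term has $L^1(\pi)$ norm at most $C\Lambda\mathcal W$. By (4.2),
$$
\pi(\mathcal Q_i(p_j)(X))\le C\Lambda\mathcal W-2t\,\pi\big(b_1(y)p_j(x+y)\big)+C|t|\,\pi|p(X)-p(x+y)|.
$$
Add the same inequality at $-t$. The middle terms cancel, and both left sides are nonnegative. Since $t^2\le v^2\sqrt{\mathcal W}$ and $v^2\le\sigma$, (5.6) yields $\Xi\le C\Lambda+C\sqrt\Xi$. Thus $\Xi\le C\Lambda$.

*Step 3: the remainder.* At $t=0$, the formula for $Bp_j$ and (5.5) give
$$
\pi|BI(x+y)|+\pi\big(\Gamma(I(x+y))\big)\le C\Lambda\mathcal W(y,0).
$$
So Lemma 5.1 applies to $I(\cdot+y)$.

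Next let $\zeta=(\lambda_i/(2\kappa)-1-x_i)^+$. Wherever $B(\zeta^3)\ne0$ we have $\delta_i\le\lambda_i/2$. Hence
$$
B(\zeta^3)\le\lambda_i\big(-\tfrac32\zeta^2+C(1+\zeta)\big),
$$
and so $\pi(\zeta)\le C$. Since $\sigma$ is large, $\pi((|t|-x_i)^+)\le C$ for $|t|\le\sigma$. For all $t$, this mean is therefore at most $C(1+t^2/\sigma)$.

Combining these estimates with (5.6), we obtain
$$
\pi(R(y,t))\le C(1+\Lambda v^2/\sigma)\,\mathcal W(y,t). \tag{5.7}
$$

*Step 4: low frequencies.* Let $g_l=\partial^l(\chi_v*h)$. With convolutions taken in $t$, we have $Bg_1(X)=\chi_v'*F+\ell(y)$ and $Bg_2(X)=\chi_v''*F$. Hence
$$
\pi|Bg_1(X)|\le C(1+\Lambda/v)\mathcal W,\qquad\pi|Bg_2(X)|\le C\Lambda\mathcal W/v^2 .
$$
Since $|g_1|\le C$, (4.2) and (4.4) give $\pi(a\,g_2(X)^2)\le C(1+\Lambda/v)\mathcal W$.

Apply (4.3) to the translates of $g_2$, with $\Phi'(0)=0$ and $\Phi''(s)=\sigma(1+\sigma|s|)^{-2}$. Then $|\Phi'|\le1$, and
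$$
\pi(Dg_2(X))^2\le C\sigma v^{-2}\Lambda(1+\Lambda/v)\mathcal W^2 .
$$
By (4.1) and (4.4),
$$
\pi|(A-B)(\chi_v*h)(X)|\le C\frac{\sqrt\sigma}{v}\Big(\sqrt\Lambda+\frac\Lambda{\sqrt v}\Big)\mathcal W. \tag{5.8}
$$

*Step 5: conclusion.* For each $y$, apply Proposition 4.1 with the second weight to $h(\cdot+y)$. By (5.5), (5.7) and (5.8),
$$
\Lambda\le C_1\Big[1+\frac{v^2}\sigma\Lambda+\frac{\sqrt\sigma}v\Big(\sqrt\Lambda+\frac\Lambda{\sqrt v}\Big)\Big],
$$
where $C_1=C_1(d,\kappa)\ge1$ does not depend on $v$. Choose $v$ with $\frac1{16}\le C_1v^2/\sigma\le\frac14$. Then $\Lambda\le C+C\sqrt\Lambda+C\sigma^{-1/4}\Lambda$. For $\sigma$ larger than a constant, this gives $\Lambda\le C$. ∎

### 5.3. Arbitrary rates

*Proof of Theorem 2.3.* We now use $\mathbb U^\circ$, and take $h$ from Lemma 3.3. We may assume $c_i>0$, and choose units so that $c_i=\gamma_i=1$. Put $m=\varrho_A-r(q)-C\sum_jc_j(1+x_j^-)$. Then
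$$
|\partial h|\le C,\qquad Ah(x+te_i)\ge m-C|t|-C\delta_i\mathbb 1_{\{t<0\}}. \tag{5.9}
$$
Let $L=\log(3+\lambda_i)$. It suffices to prove $\pi(m)\le CL^3$, and we may assume $\pi(m)\ge0$.

Let $w=M_1L$, where $M_1$ is a large absolute constant. The constants $C$ do not depend on $M_1$ until it is fixed. Put $t_0=4wL^2$, and define
$$
\varpi(t)=\frac1{4w}\exp\Big(-\sqrt{|t-t_0|/w}\Big),\qquad
\langle g\rangle=\int\pi|g(x+te_i)|\,\varpi(t)\,dt,\qquad\|g\|=\langle ag\rangle .
$$
The probability density $\varpi$ gives mass at most $C/\lambda_i$ to $(-\infty,0)$. It also satisfies $\varpi(t+s)\le\varpi(t)\exp\sqrt{|s|/w}$.

Suppose that $g$ is bounded and regular with spectrum in $[-\frac1{2w},\frac1{2w}]$. Then $\partial g=\chi_w'*g$, and Taylor's formula gives $\|\partial g\|\le\langle Dg\rangle+C\|\partial^2g\|$. For large $M_1$ it follows that
$$
\|\partial g\|\le C\|g\|/w,\qquad\|\partial g\|\le2\langle Dg\rangle. \tag{5.10}
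$$

We smooth $h$ once with $\varphi_w$, and then only by shifts to the right. With $s_j=2^jw$, put
$$
h_0=\varphi_w*h,\qquad h_j(x)=\int_0^\infty h_{j-1}(x+s_jte_i)\,e^{-t}dt .
$$
Then
$$
s_j\partial h_j=h_j-h_{j-1}. \tag{5.11}
$$
Let $J\ge4$ be least with $2^J\ge3+\lambda_i$, so that $J\le CL$. Put $E=\max_{j\le J}\|\partial^3h_j\|$.

By (5.9), (4.1) and $\varphi_w*\varpi\le C\varpi$, we have $\langle(Bh_j-m)^-\rangle\le C(t_0+s_j+E)$. The mean of $Bh_j-m$ is $-\pi(m)$ at every shift. Therefore
$$
\pi(m)+\langle Bh_j-m\rangle\le C(t_0+s_j+E),\qquad 0\le j\le J. \tag{5.12}
$$

Fix $4\le j\le J$ and let $g=\partial^4h_j$. By (5.11), $s_j^4g$ is a combination of $h_{j-4},\dots,h_j$ whose coefficients are absolute constants summing to zero. Hence
$$
\langle Bg\rangle\le Cs_j^{-4}(t_0+s_j+E).
$$
The same identity gives $|g|\le Cs_j^{-3}$ and $|\partial^3h_j|\le Cs_j^{-2}$.

Use (4.3) with $\Phi'(0)=0$ and $\Phi''(s)=(\varepsilon+|s|)^{-1}$, where $\varepsilon=s_j^{-3}/(1+\lambda_i)$. Then $|\Phi'(g)|\le CL$. Integrating over shifts and using (5.10), we get
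$$
\|\partial g\|^2\le CL\langle Bg\rangle\big(\|g\|+s_j^{-3}\big).
$$
In particular, $s_j\|\partial g\|\le\frac12(\|g\|+s_j^{-3})+CLs_j^2\langle Bg\rangle$. Since $\partial^4h_{j-1}=g-s_j\partial g$, the numbers $b_j=s_j\|\partial^4h_j\|$ satisfy
$$
b_{j-1}\le\tfrac34b_j+CL\big(1+(t_0+E)/s_j\big).
$$
Also $b_J+\|\partial^3h_J\|\le C$. Summation gives $\sum_{j=3}^Jb_j\le CL^2+CL(t_0+E)/w$.

By (5.11), $\|\partial^3h_{j-1}\|\le\|\partial^3h_j\|+b_j$. For $j=1,2$, (5.10) gives $b_j\le C\|\partial^3h_j\|$. We conclude that
$$
E\le CL^2+C(t_0+E)/M_1 .
$$
Fixing $M_1$ large gives $E\le CL^3$. Then (5.12) with $j=0$ gives $\pi(m)\le CL^3$, which proves the bound.

Now let $r$ be linear, and let $V_\alpha$ be the discounted value of the queue with idling allowed. An extra customer can be left to abandon, and a missing customer can be simulated. Hence
$$
0\le\Delta_j:=V_\alpha(x)-V_\alpha(x-e_j)\le c_j/\gamma_j.
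$$
In the Bellman equation, a waiting class-$j$ customer contributes $c_j-\gamma_j\Delta_j\ge0$, while one in service contributes $-\mu_j\Delta_j\le0$. So a work-conserving policy is discount-optimal. Letting $\alpha\downarrow0$ gives $V^\circ=V$. ∎

### 5.4. The Halfin–Whitt limit

*Proof of Corollary 2.1.* Here constants may depend on the data in (2.3). Put $y=(x-n\rho)/\sqrt n$ and $\hat q=q/\sqrt n$. Since $|\hat q|\le|y^+|$, the derivative of
$$
\sum_j\big(\kappa(\kappa+1)y_j^+/\mu_j+y_j^-\big)
$$
along (2.4) is at most $C-|y|$. Along the drift of the $n$th scaled queue it is at most $C-|y|/2$ for large $n$, and the scaled variances are $O(1+|y|)$. Powers of a mollification of this function therefore bound every moment of $y$, uniformly over the occupation measures of these queues and of the limit. (Stronger bounds appear in [3].) By approximation, we may assume that $r$ is bounded and Lipschitz.

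By Taylor's formula, limit points of optimal scaled occupation measures are occupation measures of the limit diffusion. Thus $\liminf\hat V^n\ge\varrho_*$, as in [1].

For the upper bound, apply Theorem 2.2 and Lemma 3.2, with $k=d$ and $w=1$, to the cost $\sqrt n\,r(q/\sqrt n)$. Call the subsolution $h^n$. The functions
$$
y\mapsto n^{-1/2}\big(h^n(n\rho+\sqrt n\,y)-h^n(n\rho)\big)
$$
are uniformly Lipschitz. Let $\hat h$ be a locally uniform limit along a subsequence on which $\hat V^n\to\bar V:=\limsup\hat V^n$.

For each $(y,\hat q)$ as in (2.4), the allocation $(n\rho+\sqrt n(y-\hat q),\sqrt n\,\hat q)$ belongs to $\mathbb U$ for large $n$. Dividing (3.2) by $\sqrt n$ and passing to the limit gives, in distributions in $y'$,
$$
\hat L^{y,\hat q}\hat h(y')+r(\hat q)\ge\bar V-C|y'-y|,
$$
where $\hat L^{y,\hat q}$ is the limit generator with its coefficients frozen at $(y,\hat q)$. Mollify at radius $\varepsilon$, set $y'=y$, and integrate against an optimal occupation measure of the limit. This gives $\varrho_*\ge\bar V-C\varepsilon$ for every $\varepsilon>0$. ∎

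## 6. Conclusion

For linear costs, the control problem (2.2) determines the optimal ergodic cost of the queue up to a constant, whatever the number of servers and the arrival rates.

Three questions remain. We have not determined whether the logarithm in Theorem 2.2 is necessary for nonlinear costs. We do not know whether the constant in Theorem 2.1 can be made independent of $\kappa$; Theorem 2.3 achieves this, for the diffusion with idling, up to a cubed logarithm. Finally, our bounds compare optimal values. They do not show that the scheduling rule read directly from the HJB equation of (2.2) has a bounded optimality gap.
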